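\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\G{\Gamma}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\F{\mathbb F}
\def\cO{\mathcal O}\def\cR{\mathcal R}\def\cA{\mathcal A}\def\cB{\mathcal B}

\title{A transfer principle from hypergeometric summation formulae to supercongruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
When a hypergeometric series is a quotient of Gamma values, its truncations tend to be congruent to the corresponding quotient of $p$-adic Gamma values, modulo an unexpectedly high power of $p$. We prove a general theorem of this kind. The input is a terminating summation formula with one free parameter, certified by a Wilf--Zeilberger pair that is unique in a natural sense. The output is a supercongruence modulo $(pN)^d$ for the truncation at any multiple $pN$ of $p$, where $n!^d$ is the denominator of the summand. It holds for all but finitely many primes, in every residue class, and the power of $p$ and the $\G_p$-quotient are read off from the classical formula. We give a counting test for uniqueness and apply the theorem to formulae of Dougall, Gosper, Pfaff--Saalsch\"utz and Whipple.
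\end{abstract}
\maketitle

\section{Introduction}

Write $(c)_n=c(c+1)\cdots(c+n-1)$. For $t\in\Q^\times$ and rational $\gamma_1,\dots,\gamma_d\in(0,1)$ put
\begin{equation}\label{eq:a}
a(n)=\frac{(\gamma_1)_n\cdots(\gamma_d)_n}{n!^d}\,t^n .
\end{equation}
We study truncations of the series $\sum P_0(n)a(n)$, where $P_0$ is a polynomial. Van Hamme \cite{vH} observed that a Gamma evaluation of such a series is often mirrored by a congruence involving Morita's function $\G_p$. Sharpening one of his conjectures, Long and Ramakrishna \cite{LR} proved that for primes $p\ge5$
\begin{equation}\label{eq:LR}
\sum_{n<p}(6n+1)\frac{(\frac13)_n^6}{n!^6}\equiv
\begin{cases}-p\,\G_p(\frac13)^9&\text{if }p\equiv1\bmod3\\[2pt]
-\frac{10}{27}p^4\,\G_p(\frac13)^9&\text{if }p\equiv2\bmod3\end{cases}
\pmod{p^6}.
\end{equation}
They perturb five parameters in Dougall's formula by fifth roots of unity, and the symmetry cancels the low order terms.

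Much work has followed this pattern. Swisher \cite{Sw} treated further cases of van Hamme's list and conjectured extensions to higher powers of $p$. Mao and Pan \cite{MP} found analogues modulo $p^2$ of many classical identities. The closest general result we know is the local-global theorem of Pan, Tauraso and Wang \cite{PTW}, which gives a congruence modulo $p^r$ from information on $r$ hyperplanes of parameters. Zudilin \cite{Zu} brought in the Wilf--Zeilberger (WZ) method \cite{WZ}; see \cite{WN} for a recent use. Guo and Zudilin \cite{GZ} reached truncations at $p^r$ for particular series that have suitable $q$-analogues. Roberts and Rodriguez Villegas \cite{RRV} conjectured that gaps in Hodge numbers govern congruences of this type.

We show that one free parameter is enough, whatever the modulus, and that no symmetry or $q$-analogue is needed. By a \emph{summation formula} we mean the following data.

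\begin{itemize}
\item[1)] A \emph{family}
\[
A(n,x)=t^n\prod_{i=1}^D\frac{(\alpha_i(x))_n}{(\beta_i(x))_n},\qquad \beta_D=1 .
\]
The $\alpha_i,\beta_i$ are linear functions with integer slopes and positive rational constant terms, and no $\alpha_i-\beta_j$ is a constant integer. If $t=1$ we also require that every $\beta_i(0)$ is $1$ and that $\sum(\alpha_i-\beta_i)$ is constant.

\item[2)] A Gamma quotient $g(x)=w^x\prod_j\G(c_j+\ell_jx)^{e_j}$, with $w\in\Q^\times$, $c_j\in\Q\cap[0,1]$, $\ell_j\in\Z_{>0}$, $e_j\in\Z$ and $\sum e_j\ell_j=0$. We put $\rho(x)=g(x+1)/g(x)\in\Q(x)$.

\item[3)] A polynomial $P\in\Q(x)[n]$, regular at $x=0$, satisfying the WZ equation
\begin{equation}\label{eq:WZ}
P(n,x+1)A(n,x+1)\sim\rho(x)P(n,x)A(n,x).
\end{equation}
Here $\sim$ means that the difference \emph{telescopes}: it is $G(n+1)-G(n)$ for some $G\in\Q(n,x)A(n,x)$.

\item[4)] Numbers $x_0\in\Q$ and $C\in\Q^\times$, with $z_j:=c_j+\ell_jx_0\notin\Z_{\le0}$, such that for all large integers $k$ we have $\alpha_1(x_0+k)\in\Z_{<0}$, $\beta_i(x_0+k)\notin\Z_{\le0}$ and
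\begin{equation}\label{eq:sum}
\sum_{n\ge0}P(n,x_0+k)A(n,x_0+k)=C\,w^k\prod_j(z_j)_{\ell_jk}^{e_j}.
\end{equation}
\end{itemize}
Let $W$ be the $\Q$-space of all solutions $P\in\Q(x)[n]$ of \eqref{eq:WZ}, modulo those for which $PA$ telescopes. Thus $\dim W=1$ says that the WZ pair is unique.

Let $M$ be a common denominator of the $\alpha_i(0)$, $\beta_i(0)$, $c_j$ and $x_0$. For $c\in\Z_p$, Dwork's dash is $c'=(c+r)/p$, where $0\le r<p$ and $c+r\in p\Z_p$. If $c\in\frac1M\Z$ is fixed and $p$ is large, then $c'$ lies in $[0,1]$ and depends only on $p\bmod M$. Let $a^*(n)$ be \eqref{eq:a} with each $\gamma_i$ replaced by $\gamma_i'$. Define $y_0\in\frac1M\Z\cap[0,1)$ by $py_0-x_0\in\Z$, and set
\[
\nu=\sum_je_j(c_j'-z_j'),\qquad w_p=w^{py_0-x_0}\exp(-y_0\log_pw^{p-1}).
\]
The number $w_p$ is an $M$th root of $w^{M(y_0-x_0)}$. We write $\omega$ for the Teichm\"uller character. Congruences are taken in $\Z_p$.

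\begin{theorem}\label{thm:1}
Take a summation formula with $\dim W=1$. Suppose that $P(n,0)A(n,0)=P_0(n)a(n)$, where $P_0\neq0$ has degree less than $d$, and less than $d-1$ if $t=1$. Fix an invertible residue class modulo $M$. There is a polynomial $P_0^*\in\Q[n]$ such that, for all but finitely many primes $p$ in the class and all $N\ge1$,
\[
\sum_{n<pN}P_0(n)a(n)\equiv p^\nu w_p\prod_j\left(\frac{\G_p(c_j)}{\G_p(z_j)}\right)^{e_j}\sum_{n<N}P_0^*(n)a^*(n)\pmod{(pN)^d}.
\]
For the class $p\equiv1\bmod M$ the right side is
\[
\omega(w)^{(p-1)x_0}(-p)^\nu\prod_j\left(\frac{\G_p(c_j)}{\G_p(z_j')}\right)^{e_j}\sum_{n<N}P_0(n)a(n).
\]
\end{theorem}

The right side of \eqref{eq:sum}, continued to $k=-x_0$, is $Cw^{-x_0}\prod(\G(c_j)/\G(z_j))^{e_j}$. So the theorem does replace $\G$ by $\G_p$. The case $N=1$ is a congruence of van Hamme's type, and $N=p^{r-1}$ gives one of Dwork's type modulo $p^{dr}$.

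The space $W$ consists of the rational solutions of a linear difference system, so it can be computed \cite{AB}. Often a count is enough. For $\xi\in\Q$ and a linear function $L$, let $\delta_\xi(L)$ be the sign of the slope of $L$ if $L(\xi)\in\Z$, and $0$ otherwise. Put
\begin{align*}
o_\xi&=\sum_i\bigl(\delta_\xi(\beta_i)-\delta_\xi(\alpha_i)\bigr)-\sum_je_j\,\delta_\xi(c_j+\ell_jx),\\
N_\xi&=\#\{(i,j):\delta_\xi(\beta_j-\alpha_i)=1\}.
\end{align*}

\begin{theorem}\label{thm:2}
For every summation formula and every $\xi\in\Q$ we have $o_\xi\dim W\le N_\xi$. In particular $\dim W=1$ if $N_\xi<2o_\xi$ for some $\xi$.
\end{theorem}

Here are two instances. The first extends \eqref{eq:LR} and accounts for the factor $5$ in it. The second comes from one of Gosper's strange evaluations, which has a single parameter.

\begin{theorem}\label{thm:3}
The following hold for all but finitely many primes $p$ and all $N\ge1$.

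\noindent{\rm1)} Modulo $(pN)^6$, the sum $\sum_{n<pN}(6n+1)(\frac13)_n^6/n!^6$ is congruent to
\[
\begin{cases}
\displaystyle-p\,\G_p(\tfrac13)^9\sum_{n<N}(6n+1)\frac{(\frac13)_n^6}{n!^6}&\text{if }p\equiv1\bmod3\\[12pt]
\displaystyle-\frac{2p^4}{27}\G_p(\tfrac13)^9\sum_{n<N}(3n+1)(27n^2+18n+5)\frac{(\frac23)_n^6}{n!^6}&\text{if }p\equiv2\bmod3.
\end{cases}
\]
{\rm2)} Put $\Omega_p=-\bigl(\frac2p\bigr)\G_p(\frac12)\G_p(\frac14)^2$. Modulo $(pN)^2$,
\[
\sum_{n<pN}\frac{(\frac12)_n(\frac34)_n}{4^nn!^2}\equiv
\begin{cases}
\displaystyle\Omega_p\sum_{n<N}\frac{(\frac12)_n(\frac34)_n}{4^nn!^2}&\text{if }p\equiv1\bmod4\\[12pt]
\displaystyle\frac p{12}\,\Omega_p\sum_{n<N}(12n+1)\frac{(\frac12)_n(\frac14)_n}{4^nn!^2}&\text{if }p\equiv3\bmod4.
\end{cases}
\]
\end{theorem}

To prove Theorem \ref{thm:1} we add up the WZ equation over a $p\times p$ block of lattice points. The result is a WZ equation for a conjugate family, with $p$-adic analytic coefficients. These converge on so large a disc that they are forced to be rational. Uniqueness leaves one unknown constant, and the terminating formula determines it. The error is a boundary term, which we show is divisible by $(pN)^d$.

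The block sum is a form of Dwork's Frobenius operator. That Frobenius is analytic in the parameters and commutes with contiguity is the Boyarsky principle \cite{Dw}. Passing from terminating sums to $\G_p$-values by interpolation is also an old idea \cite{Di,Yo}. Our method has limits: it says nothing about isolated evaluations that lie in no family, and we have not determined the finite sets of excluded primes.

Section \ref{s:padic} contains the $p$-adic tools. Theorem \ref{thm:1} is proved in \S\ref{s:main}. In \S\ref{s:unique} we prove Theorem \ref{thm:2} and a variant of Theorem \ref{thm:1} for well-poised series. The applications are in \S\ref{s:app}, and the appendix lists the classical formulae with their certificates.

\section{$p$-adic Gamma functions and a rationality lemma}\label{s:padic}

\subsection{Preliminaries}
From now on $p$ lies in a fixed class modulo $M$ and is \emph{large}, meaning that it exceeds a bound depending only on the summation formula. We write $v_p$ for the valuation. Recall that $\G_p(0)=1$, and that $\G_p(c+1)/\G_p(c)$ is $-c$ for $c\in\Z_p^\times$ and $-1$ for $c\in p\Z_p$. Also $\G_p(c)\G_p(1-c)=(-1)^{l}$, where $1\le l\le p$ and $l\equiv c\bmod p$. Separating the multiples of $p$ in a rising factorial gives
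\begin{equation}\label{eq:poch}
(c)_k=(-1)^k\frac{\G_p(c+k)}{\G_p(c)}\,p^{m}(c')_m,\qquad m=(c+k)'-c'.
\end{equation}
By results of Morita and Barsky (see \cite[\S2]{LR}), for $c\in\Q\cap\Z_p$ and $u\in p\Z_p$ we have $\G_p(c+u)=\sum b_ku^k$, with $b_k\in\Q_p$ and $v_p(b_k)\ge-k(\frac1p+\frac1{p-1})$.

Put $\kappa=1-\frac2{p-1}$. Let $\cR$ be the ring of series $\sum f_{il}m^ix^l$ over $\Q_p$ with $v_p(f_{il})\ge\kappa(i+l)$. An element of $\cR$ whose constant term is a unit is invertible. In particular $\exp(m\log_pt^{p-1})$ and $\G_p(c+p(im+lx))$, for $i,l\in\Z$, are units of $\cR$.

Let $\cO\supset\cR$ be the ring of series over $\Q_p$ converging for $v_p(m),v_p(x)\ge-\frac13$. We use the same letters for series in one variable. \emph{Meromorphic} will mean a quotient of two one-variable elements of $\cO$. Such a function has finitely many poles in the disc, and it is determined by its values at infinitely many points of $\Z_p$.

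\subsection{Analytic solutions of recurrences}

\begin{lemma}\label{lem:rat}
Let $Lf(x)=\sum_iq_i(x)f(x+i)$ be a nonzero difference operator with $q_i\in\Z[x]$. For all but finitely many $p$, every $f\in\cO$ with $Lf=0$ is a polynomial.
\end{lemma}

\begin{proof}
Expand $f=\sum f_jx^{\underline j}$ in the falling factorials $x^{\underline j}=x(x-1)\cdots(x-j+1)$. The change of basis is triangular and integral, so $v_p(f_j)\ge j/3-O(1)$. We have
\[
x\cdot x^{\underline j}=x^{\underline{j+1}}+jx^{\underline j},\qquad (x+1)^{\underline j}=x^{\underline j}+jx^{\underline{j-1}}.
\]
Hence $Lf=0$ gives a recurrence $\pi_0(j)f_j+\dots+\pi_s(j)f_{j+s}=0$ for $j\ge j_0$. Here $\pi_i\in\Z[j]$ depends only on $L$, and we may assume $\pi_0(j)\ne0$ for $j\ge j_0$. With $\mu_j=\min_{l\ge j}v_p(f_l)$ we get $\mu_j\ge\mu_{j+1}-v_p(\pi_0(j))$.

Assume that $p$ does not divide the leading coefficient of $\pi_0$, and let $\theta$ be a root of $\pi_0$. Let $j_1$ be an integer of $[j_0,J)$ that is $p$-adically closest to $\theta$. Then $v_p(j_1-\theta)\le v_p(\pi_0(j_1))=O(\log J)$, and $v_p(j-\theta)\le v_p(j-j_1)$ for the other $j$ in the interval. The sum of all these valuations is at most $v_p(J!)+O(\log J)$. Therefore
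\[
\mu_{j_0}\ge\frac J3-\frac{J\deg\pi_0}{p-1}-O(\log J).
\]
If $p-1>3\deg\pi_0$, letting $J\to\infty$ shows that $f_j=0$ for $j\ge j_0$.
\end{proof}

\section{Conjugate formulae and the proof of Theorem \ref{thm:1}}\label{s:main}

\subsection{Telescoping and contiguity}
For a family $A$ put $\cA(m)=\prod(m+\alpha_i)$, $\cB(m)=\prod(m+\beta_i-1)$ and
\[
\nabla Q(m)=t\cA(m)Q(m+1)-\cB(m)Q(m).
\]
Then $(\nabla Q)A$ is the forward difference of $\cB QA$. As $\cB(0)=0$, for $Q$ without poles
\begin{equation}\label{eq:tel}
\sum_{m<N}\nabla Q(m)\,A(m,x)=\cB(N)Q(N)A(N,x).
\end{equation}
Let $D_0=D$ if $t\ne1$, and $D_0=D-1$ if $t=1$. The leading term of $\nabla m^j$ is $\lambda_jm^{j+D_0}$. Here $\lambda_j=t-1$ in the first case, and $\lambda_j=j+s$ with $s=\sum\alpha_i(0)>0$ in the second. So every polynomial $f$ is uniquely $\nabla Q+\bar f$, where $Q$ is a polynomial and $\bar f$ is \emph{reduced}, that is, of degree less than $D_0$ in $m$.

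\begin{lemma}\label{lem:red}
{\rm1)} Every $f\in\cR$ is $\nabla Q+\bar f$, with $Q,\bar f\in\cO$ and $\bar f$ reduced.

{\rm2)} Fix $x\in\Z_p$ such that no $\alpha_i(x)-\beta_j(x)$ is an integer. The map $f\mapsto\bar f$ extends continuously to $\cO$. If $Q$ is meromorphic and $\nabla Q\in\cO$, then $Q\in\cO$ and $\overline{\nabla Q}=0$. If moreover $\nabla Q$ is a polynomial, so is $Q$.
\end{lemma}

\begin{proof}
Give $m$ weight $2$ and $x$ weight $1$. No term of $\nabla m^j$ has larger weight than the leading one. So the decomposition of $m^ix^l$ involves only monomials of total degree at most $2i+l$. Its coefficients become $p$-integral on multiplication by $\lambda_0\cdots\lambda_i$. This product is a unit if $t\ne1$, while for $t=1$
\begin{equation}\label{eq:loss}
v_p(\lambda_0\cdots\lambda_i)\le v_p\bigl((M(i+s))!\bigr)\le\frac{M(i+s)}{p-1}.
\end{equation}
Since $\kappa>\frac23+\frac M{p-1}$, we may decompose $f\in\cR$ term by term. This proves 1).

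For fixed $x$, the same estimate extends $f\mapsto(Q,\bar f)$ continuously to $\cO$, with $Q$ convergent on the closed unit disc. By continuity this map sends $\nabla Q$ to $(Q,0)$ for every $Q\in\cO$. It remains to exclude poles, for which we use Gosper's argument \cite{Go}. Let $m_0$ and $m_1$ be the first and last poles of $Q$ in some coset of $\Z$. As $\nabla Q$ is regular at $m_0-1$ and at $m_1$, we must have $\cA(m_0-1)=\cB(m_1)=0$. Then some $\alpha_i(x)-\beta_j(x)$ is an integer, a contradiction.
\end{proof}

The pole argument works equally well over $\Q(x)$. Thus $fA$ never telescopes for a nonzero reduced $f$.

\begin{lemma}\label{lem:contig}
Let $A_1,A_2$ be obtained from $A$ by adding integers to the parameters. For every $f_1\in\Q(x)[m]$ there is $f_2\in\Q(x)[m]$ with $f_1A_1\sim f_2A_2$.
\end{lemma}

\begin{proof}
Normalize each term as $\hat A=t^m\prod\G(m+\alpha_i)/\G(m+\beta_i)$. Raising $\alpha_i$ by $1$, or lowering $\beta_j$ by $1$, multiplies $\hat A$ by $m-\theta$, where $\theta=-\alpha_i$ or $\theta=1-\beta_j$. Such a step replaces $f$ by the polynomial
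\begin{equation}\label{eq:step}
\frac{f-c\,\nabla1}{m-\theta},\qquad c=\frac{f(\theta)}{\nabla1(\theta)}.
\end{equation}
The denominators
\begin{equation}\label{eq:den}
\nabla1(-\alpha_i)=-\prod_j(\beta_j-\alpha_i-1),\qquad \nabla1(1-\beta_j)=t\prod_i(\alpha_i-\beta_j+1)
\end{equation}
are nonzero. After finitely many steps from $\hat A_1$ we reach a polynomial multiple of $\hat A_2$.
\end{proof}

Let $B(x)$ be the matrix over $\Q(x)$ expressing $m^iA(m,x+1)$, for $i<D_0$, as reduced polynomials times $A(m,x)$, up to $\sim$. We may identify $W$ with the space of rational solutions of
\begin{equation}\label{eq:sys}
B(x)V(x+1)=\rho(x)V(x).
\end{equation}
The class of $P$ in $W$ is nonzero, by \eqref{eq:sum} and \eqref{eq:tel}.

\subsection{Summing over blocks}
The \emph{conjugate family} $A^*$ has the same $t$ and the same slopes as $A$. Its constant terms are $\alpha_i(0)'$ and $\beta_i(0)'+n_i$, where $n_i=0$ if $\beta_i(0)=1$ and $n_i=\lceil\beta_i(0)\rceil$ otherwise. Let $g^*$ be $g$ with each $c_j$ replaced by $c_j'$. These data depend only on $p\bmod M$, and we put a star on everything attached to them.

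For $0\le j<p$ set $\phi_j(m,x)=A(pm+j,px)/A^*(m,x)$. If $c+bx$ is one of the parameters of $A$, then \eqref{eq:poch} gives
\begin{equation}\label{eq:block}
(c+pbx)_{pm+j}=(-1)^{m+j}\frac{\G_p(c+j+p(m+bx))}{\G_p(c+pbx)}\,p^{m+\epsilon}(c'+bx)_{m+\epsilon}.
\end{equation}
Here $\epsilon=1$ if $j>pc'-c$ and $\epsilon=0$ otherwise, so $\epsilon=0$ when $c=1$. In $\phi_j$ the signs and the powers $p^m$ cancel, and the shifts $n_i$ absorb the extra factors of the lower parameters. Hence $\phi_j$ is a unit of $\cR$ times a polynomial, divided by
\[
q(x)=\prod_i(\beta_i^*(x)-n_i)_{n_i}.
\]
Note that $q(0)\ne0$. For a polynomial $f$ in $n$ define
\[
\psi f(m,x)=\sum_{j=0}^{p-1}f(pm+j,px)\,\phi_j(m,x).
\]
By construction
\begin{equation}\label{eq:psi}
\sum_{n<pN}f(n,px)A(n,px)=\sum_{m<N}\psi f(m,x)A^*(m,x).
\end{equation}
On the Gamma side we use the following unit of $\cR$:
\[
\Lambda(x)=\exp(x\log_pw^{p-1})\prod_j\left(\frac{\G_p(c_j+p\ell_jx)}{\G_p(c_j)}\right)^{e_j}.
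\]
From \eqref{eq:poch} and $\sum e_j\ell_j=0$ we get
\begin{equation}\label{eq:Lambda}
\rho(px)\rho(px+1)\cdots\rho(px+p-1)=\rho^*(x)\frac{\Lambda(x+1)}{\Lambda(x)}.
\end{equation}

The next result needs only the pair $(A,g)$, with no assumption on $\dim W$. It shows that every such WZ pair has conjugates.

\begin{prop}\label{prop:conj}
The map $f\mapsto\overline{\psi f}/\Lambda$ is an isomorphism $W\otimes\Q_p\to W^*\otimes\Q_p$.
\end{prop}

\begin{proof}
Let $f$ satisfy \eqref{eq:WZ}, and have a pole of order at most $\mu$ at $x=0$. Since $p$ is large, $x^\mu q(x)\psi f\in\cR[1/p]$. So $U=\overline{\psi f}$ is defined by Lemma \ref{lem:red}, and $x^\mu qU$ has coefficients in $\cO$.

Fix $x\in\Z_p$ transcendental over $\Q$. Apply \eqref{eq:WZ} $p$ times to pass from $px$ to $px+p$, and add the result over $pm\le n<pm+p$. For large integers $m$ this shows that
\[
\psi f(m,x+1)A^*(m,x+1)-\rho(px)\cdots\rho(px+p-1)\,\psi f(m,x)A^*(m,x)
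\]
is the forward difference of $R(m)\phi_0(m,x)A^*(m,x)$, for a rational function $R$. Hence the reduced polynomial
\[
B^*(x)U(x+1)-\rho(px)\cdots\rho(px+p-1)U(x)
\]
is $\nabla^*$ of a meromorphic function. It vanishes by Lemma \ref{lem:red}. This holds for infinitely many $x$, so by \eqref{eq:Lambda} the vector $V=U/\Lambda$ satisfies $B^*(x)V(x+1)=\rho^*(x)V(x)$ identically.

This system does not depend on $p$. So each coordinate of $x^\mu qV$ satisfies a nonzero recurrence over $\Z[x]$ that does not depend on $p$. By Lemma \ref{lem:rat} it is a polynomial. Thus $V\in W^*\otimes\Q_p$.

For injectivity, fix a transcendental $x$ again. The map $f\mapsto\overline{\psi f}$ kills $\nabla\Q_p[n]$, by Lemma \ref{lem:red}. It therefore induces a map between two spaces of dimension $D_0$, and it suffices to show that this map is onto. Let $h$ be a polynomial and put $f_k(n)=h(n/p)(1-n^{p-1})^{p^k}$. Then $\psi f_k\to\phi_0h$ in $\cO$ as $k\to\infty$. Up to a unit, $\phi_0$ is the polynomial $\pi(m)=\prod_i(m+\beta_i^*-n_i)_{n_i}$. So the image contains the reductions of all polynomial multiples of $\pi$. By Lemma \ref{lem:contig} these are all the reduced polynomials.

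We have shown $\dim W\le\dim W^*$. Repeat the argument for $(A^*,g^*)$ with a prime in the inverse class. This leads back to $g$, and to a family whose parameters differ from those of $A$ by integers. Lemma \ref{lem:contig} then gives $\dim W^*\le\dim W$.
\end{proof}

\subsection{The boundary term}
View $a(n)$ as a family with all slopes $0$. Its conjugate is $a^*$. Let $\psi_0$ be its block operator, and let $\nabla_0$ be the operator $\nabla$ of $a^*$. Then $\psi_0P_0\in\cR$, and we write
\[
\psi_0P_0=\nabla_0Q_0+U_0\qquad\text{with $U_0$ reduced.}
\]

\begin{lemma}\label{lem:bound}
For every $N\ge1$,
\[
\sum_{n<pN}P_0(n)a(n)\equiv\sum_{m<N}U_0(m)a^*(m)\pmod{(pN)^d}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:psi} and \eqref{eq:tel} the difference is $N^dQ_0(N)a^*(N)$. The numbers $(\gamma_i')_N/N!$ are $p$-integral, so it is enough to show that the coefficients of $Q_0$ have valuation greater than $d-1$. Write $\psi_0P_0=\sum f_km^k$. We have $v_p(f_k)\ge\kappa k$, and $p$ is large. By \eqref{eq:loss}, the terms with $k\ge d$ contribute to $Q_0$ with valuation greater than $d-1$. This settles the case $t\ne1$. For $t=1$ we must also prove that $p^d\mid f_{d-1}$.

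There is a ring homomorphism
\[
\cR\to\F_p[u]/(u^d),\qquad\sum_k h_km^k\mapsto\sum_{k<d}(h_k/p^k)u^k .
\]
It takes the same value on $h(m)$ and $h(m+y)$ for $y\in\Z_p$, because $\kappa(k+1)>k$ for $k<d$. Put $r_i=p\gamma_i'-\gamma_i$. By \eqref{eq:block}, and up to a unit independent of $j$ and $m$, the $i$th factor of $\phi_j$ is
\[
\frac{\G_p(j-r_i+p(m+\gamma_i'))\,(p(m+\gamma_i'))^{\epsilon}}{\G_p(1+j+pm)},
\]
where $\epsilon=1$ exactly when $j>r_i$. We may replace $m+\gamma_i'$ by $m$ in the numerator without changing the image. For either value of $\epsilon$, the recursion for $\G_p$ then gives the image $(-1)^{r_i+1}u/\prod_{l=0}^{r_i}(u+j-l)$. So the image of $\psi_0P_0$ is a constant multiple of
\[
u^d\sum_{j\in\F_p}R(u+j),\qquad R(u)=\frac{P_0(u)}{\prod_{i=1}^du(u-1)\cdots(u-r_i)}.
\]
The coefficient of $u^{d-1}$ here is the sum of the residues of $R$ at its finite poles. This sum is $0$, since $\deg P_0\le d-2$.
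\end{proof}

\subsection{The constant and the proof of Theorem \ref{thm:1}}
By Proposition \ref{prop:conj}, the space $W^*$ is spanned by one reduced polynomial $P^*\in\Q(x)[m]$, and
\begin{equation}\label{eq:key}
\psi P=C_p\Lambda(x)P^*+\nabla^*Q,\qquad C_p\in\Q_p^\times,\quad qQ\in\cO .
\end{equation}
As $P$ is regular at $x=0$ and $q(0)\ne0$, so is $P^*$.

\smallskip\noindent\emph{Step 1: the point $x=0$.}
The quotient $A(n,0)/a(n)$ is rational, so its parameters cancel modulo $\Z$. The dash acts on $\frac1M\Z/\Z$ as division by $p$. Hence
\[
f(m)=P^*(m,0)A^*(m,0)/a^*(m)
\]
lies in $\Q(m)$. Its poles are rational, and it does not depend on $p$. Both $\psi P(m,0)A^*(m,0)$ and $\psi_0P_0(m)a^*(m)$ are the sum of $P_0(n)a(n)$ over the $m$th block. Since $\Lambda(0)=1$, equation \eqref{eq:key} gives
\[
f-U_0/C_p=\nabla_0Y
\]
with $Y$ meromorphic. Looking at the last pole in a coset of $\Z$, we see that all poles of $Y$ are rational. Let $Y_1$ be the sum of its principal parts. Then $\nabla_0(Y-Y_1)$ is a rational function with no poles, so $Y-Y_1$ is a polynomial by Lemma \ref{lem:red}. Thus $Y\in\Q(m)\otimes\Q_p$.

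Apply a $\Q$-linear map $\Q_p\to\Q$ that fixes $1$. We obtain a reduced $P_1\in\Q[m]$ with $fa^*\sim P_1a^*$. Such a $P_1$ is unique, so it does not depend on $p$. By Lemma \ref{lem:red} we have $U_0=C_pP_1$, and Lemma \ref{lem:bound} gives
\begin{equation}\label{eq:cong}
\sum_{n<pN}P_0(n)a(n)\equiv C_p\sum_{n<N}P_1(n)a^*(n)\pmod{(pN)^d}.
\end{equation}

\smallskip\noindent\emph{Step 2: a terminating point.}
Fix a large $y\in y_0+\Z$, independent of $p$, and put $k=py-x_0\in\Z$. A parameter of $A^*$ is an integer at $y$ exactly when the corresponding parameter of $A$ is an integer at $x_0$. So $A^*(m,y)$ is defined for all $m\ge0$ and vanishes for large $m$. Put
\[
\Sigma=\sum_{m\ge0}P^*(m,y)A^*(m,y)\in\Q .
\]
Multiply \eqref{eq:key} by $A^*$ and sum at $x=y$. By \eqref{eq:psi}, \eqref{eq:tel} and \eqref{eq:sum},
\[
Cw^k\prod_j(z_j)_{\ell_jk}^{e_j}=C_p\Lambda(y)\Sigma .
\]
In particular $\Sigma\ne0$. Now $z_j+\ell_jk=c_j+p\ell_jy$. Applying \eqref{eq:poch}, with $m_j=c_j'+\ell_jy-z_j'$, we find
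\begin{equation}\label{eq:Cp}
C_p=\Bigl[\frac C\Sigma\,w^{y-y_0}\prod_j(z_j')_{m_j}^{e_j}\Bigr]\;p^\nu w_p\prod_j\left(\frac{\G_p(c_j)}{\G_p(z_j)}\right)^{e_j}.
\end{equation}
The bracket is a rational number independent of $p$. Let $P_0^*$ be its product with $P_1$. Then \eqref{eq:cong} is the first assertion.

\smallskip\noindent\emph{Step 3: the class $p\equiv1\bmod M$.}
Here $g^*=g$ and $a^*=a$, and $A/A^*$ is a polynomial in $n$ that is regular at $x=0$. We may take for $P^*$ the reduction of $PA/A^*$. Then $P_1=P_0$. With $y=x_0+k_0$, formula \eqref{eq:sum} gives $\Sigma=Cw^{k_0}\prod(z_j)_{\ell_jk_0}^{e_j}$. Moreover
\[
\frac{(z_j')_{m_j}}{(z_j)_{\ell_jk_0}}=\frac{\G(z_j)}{\G(z_j')}=(-1)^{z_j-z_j'}\frac{\G_p(z_j)}{\G_p(z_j')},\qquad\sum_je_j(z_j-z_j')=\nu,
\]
and $w^{x_0-y_0}w_p=\omega(w)^{(p-1)x_0}$. Substituting in \eqref{eq:Cp} gives the second assertion. \qed

\section{Proof of the uniqueness test and a proposition}\label{s:unique}

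\subsection{Counting poles}
\begin{proof}[Proof of Theorem \ref{thm:2}]
Rational solutions of \eqref{eq:sys} that are independent over $\Q$ are independent over $\Q(x)$. Indeed, shifting a shortest relation with one coefficient equal to $1$ shows that all its coefficients are constant. So a basis of $W$ forms a matrix $V(x)$ of rank $h=\dim W$.

Choose $x_-\ll0\ll x_+$ in $\xi+\Z$ at which $V$ is regular of rank $h$, and let $\varepsilon$ be a variable. Let $T(\varepsilon)$ be the matrix, on reduced polynomials, that passes from $\hat A(m,x_++\varepsilon)$ to $\hat A(m,x_-+\varepsilon)$ as in Lemma \ref{lem:contig}. With $\hat g=g\prod\G(\alpha_i)/\G(\beta_i)$, iterating \eqref{eq:WZ} gives
\[
T(\varepsilon)V(x_++\varepsilon)=\frac{\hat g(x_++\varepsilon)}{\hat g(x_-+\varepsilon)}\,V(x_-+\varepsilon).
\]
The quotient $\G(L(x_++\varepsilon))/\G(L(x_-+\varepsilon))$ has order $\delta_\xi(L)$ at $\varepsilon=0$. So some $h\times h$ minor of the right side has order $-ho_\xi$.

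The matrix $T$ is a product of steps \eqref{eq:step}, followed by a multiplication and a reduction that are regular in $\varepsilon$. Each step is the sum of a regular matrix and a regular matrix of rank at most one divided by \eqref{eq:den}. So its minors have poles of order at most the number of differences $\beta_j-\alpha_i$ that pass from $1$ to $0$ in that step. These differences never increase during the steps. Hence each pair $(i,j)$ is counted at most once, and only if $\beta_j-\alpha_i$ is a positive integer at $x_+$, which means $\delta_\xi(\beta_j-\alpha_i)=1$. By the Cauchy--Binet formula, every minor of the left side has order at least $-N_\xi$.
\end{proof}

\subsection{Well-poised families}
Call $A$ \emph{well-poised} if $t=\pm1$, $\alpha_i=\gamma+a_ix$ and $\beta_i=1-a_ix$, with $0<\gamma<1$. In this case the differences $\beta_j-\alpha_i$ with $i\ne j$ come in equal pairs, and it is better to split $W$ by parity. Put $\iota f(n)=f(-\gamma-n)$. Since $\iota\cA=(-1)^D\cB$, we have $\iota\nabla Q=\pm\nabla\bigl(Q(1-\gamma-n)\bigr)$. Also $A(n,x+1)/A(n,x)$ is fixed by $\iota$. Hence $W=W^+\oplus W^-$, according to the sign of $\iota$.

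\begin{prop}\label{prop:wp}
If $A$ is well-poised and $\iota P=\pm P$, then Theorem \ref{thm:1} holds under the weaker hypothesis $\dim W^\pm=1$.
\end{prop}

\begin{proof}
Put $r=p\gamma'-\gamma$ and $\eta=((-1)^Dt)^r$. We claim that $\iota^*\psi f$ and $\eta\,\psi\iota f$ have the same reduction. Given this, the isomorphism of Proposition \ref{prop:conj} carries $W^\pm\otimes\Q_p$ onto an eigenspace of $\iota^*$ in $W^*\otimes\Q_p$. That eigenspace is a line defined over $\Q$, so \eqref{eq:key} holds.

The line is the same for all large $p$ in the class. This is clear if $(-1)^Dt=1$, or if $M$ is even, because $Mr=pM\gamma'-M\gamma$ with $M\gamma'$ even determines the parity of $r$ in the second case once the denominator of $\gamma$ divides $M/2$. To cover all cases we replace $M$ by $2M$ in this proposition when $(-1)^Dt=-1$. The rest of the proof of Theorem \ref{thm:1} is unchanged.

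To prove the claim, set
\[
\chi_j(m)=t^j\prod_i\frac{\G_p(\gamma+j+p(m+a_ix))}{\G_p(1+j+p(m-a_ix))}.
\]
Up to a common factor depending only on $x$, the function $\phi_j$ is $\chi_j$ for $j\le r$ and $p^D\cA^*\chi_j$ for $j>r$. The reflection formula gives
\begin{align*}
\chi_{r-j}(-\gamma'-m)&=\eta\,\chi_j(m)&&(0\le j\le r),\\
\chi_{p+r-j}(-\gamma'-m)&=(-1)^Dt\,\eta\,\chi_j(m-1)&&(r<j<p).
\end{align*}
By the first line, the terms with index at most $r$ match exactly. For $j>r$ put $H(m)=p^D(\iota f)(pm+j,px)\chi_j(m)$. Apart from the common factor, the term of $\iota^*\psi f$ with index $p+r-j$ is $\eta t\cB^*(m)H(m-1)$. The term of $\eta\,\psi\iota f$ with index $j$ is $\eta\cA^*(m)H(m)$. They differ by $\eta t\nabla^*\bigl(H(m-1)\bigr)$.
\end{proof}

\section{The proof of Theorem \ref{thm:3} and other applications}\label{s:app}

\begin{proof}[Proof of Theorem \ref{thm:3}]
1) Use the well-poised family \eqref{eq:dougall}, for which $M=3$, $(-1)^Dt=1$ and $\iota P=-P$. We first show $\dim W^-=1$ by running the proof of Theorem \ref{thm:2} on odd polynomials, with $\xi=\frac13$ and $o_\xi=4$. Raise $\alpha_1$ and lower $\beta_1$ together. As $\nabla1$ is odd, such a double step is
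\[
f\mapsto\frac{f-c\,\nabla1}{(m+\alpha_1)(m+\beta_1-1)},\qquad c=\frac{f(-\alpha_1)}{\nabla1(-\alpha_1)}.
\]
It preserves oddness and has a polar part of rank at most one. Only the four factors of $\nabla1(-\alpha_1)$ with $\beta_j=1$ can vanish, and each does so once. Hence $4\dim W^-\le4$.

Proposition \ref{prop:wp} now applies. If $p\equiv1\bmod3$, then $\nu=1$ and the constant is
\[
-p\,\frac{\G_p(1)}{\G_p(0)}\cdot\frac{\G_p(\frac13)^3\G_p(1)^3}{\G_p(\frac23)^6}=-p\,\G_p(\tfrac13)^9 .
\]
If $p\equiv2\bmod3$, then $\nu=1+3(\frac23-\frac13)-3(\frac13-1)=4$, and the constant is a fixed rational multiple of $p^4\G_p(\frac13)^9$.

To find $P_0^*$ in this case, let $A^\flat$ be $A^*$ with one pair of parameters $(\frac23,1)$ replaced by $(-\frac13,2)$, and put $u=n+\frac13$. By \S\ref{ss:dougall}, the odd part of $W^*$ is spanned by a $\Q(x)$-multiple of $uA^\flat$. We have $A^*=-3(u^2-\frac49)A^\flat$ and
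\[
\nabla^\flat1=2u\bigl(u^4+E_3(x)u^2+E_5(x)\bigr),
\]
where $E_3,E_5$ are polynomials and $E_3(0)=-\frac{10}{27}$. Dividing with remainder by $u^2-\frac49$ shows that $P^*$ is a $\Q(x)$-multiple of $u(u^2+E_3(x)+\frac49)$. So $P_0^*$ is a rational multiple of $(3n+1)(27n^2+18n+5)$. Taking $N=1$ and comparing with \eqref{eq:LR} for infinitely many $p$ determines the rational factor.

2) Use \eqref{eq:gosper}. For $\xi=\frac14$ we have $o_\xi=N_\xi=2$, so $\dim W=1$. If $p\equiv1\bmod4$, then $\nu=0$ and $\omega(\frac14)^{3(p-1)/4}=(\frac2p)$. The constant in Theorem \ref{thm:1} is $\Omega_p$.

If $p\equiv3\bmod4$, then $\nu=1$, $y_0=\frac14$ and $w_p=2(\frac2p)$. Shifting $x$ by $\frac12$ in the WZ equation shows that we may take
\[
P^*(n,x)A^*(n,x)\sim\frac{(x+\frac14)^2}{1+2x}\,A(n,x+\tfrac12).
\]
For $y=\frac14+k$, formula \eqref{eq:gosper} gives $\Sigma=(\frac12)_{2k+1}/\bigl(3\cdot4^k(\frac12)_k^2\bigr)$. So the bracket in \eqref{eq:Cp} is $3$, and $C_p=2p\,\Omega_p$. Finally $A(n,\frac12)=a^*(n)/(n+1)$, and for this term $\nabla1=\frac3{32}-\frac1{16}(n+1)(12n+1)$. Therefore $P_1=(12n+1)/24$, and \eqref{eq:cong} is the stated congruence.
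\end{proof}

We close with two infinite families. For $N=1$ and large $p$ in the stated classes, they contain the congruences of \cite{LR} for $\sum(\frac13)_n^3/n!^3$ and $\sum(\frac12)_n^3/n!^3$.

\begin{cor}
Let $S(N)=\sum_{n<N}(\gamma_1)_n(\gamma_2)_n(\gamma_3)_n/n!^3$, with $\gamma_i\in\Q\cap(0,1)$. In each of the following cases, for all but finitely many of the primes indicated and all $N\ge1$,
\[
S(pN)\equiv\lambda\,S(N)\pmod{(pN)^3}.
\]
\begin{itemize}
\item[1)] $\gamma_1+\gamma_2+\gamma_3=1$, every $(p-1)\gamma_i$ is an integer, and $\lambda=\prod_i\G_p(\gamma_i)^2$.
\item[2)] $\gamma_1+\gamma_2=1$, $\gamma_3=\frac12$, $(p-1)\gamma_1$ is an even integer, and
\[
\lambda=(-1)^{\frac{p+1}2}\G_p(\tfrac{\gamma_1}2)^2\G_p(\tfrac{\gamma_2}2)^2 .
\]
\end{itemize}
\end{cor}

\begin{proof}
Use \eqref{eq:saal} and \eqref{eq:whipple}, with $\xi=x_0$. The pair $(o_\xi,N_\xi)$ is $(3,3)$ in the first case and $(2,3)$ in the second, so $\dim W=1$. In both cases $\nu=0$. Theorem \ref{thm:1} and the reflection formula give $\lambda$.
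\end{proof}

\section{Appendix: Hypergeometric formulae}

Below, $G$ denotes a term with $G(n+1)-G(n)=A(n,x+1)-\rho(x)A(n,x)$. Each formula for $G$ can be checked by dividing by $A$ and clearing denominators.

\subsection{Dougall's formula}\label{ss:dougall}
Take $t=1$, $P=6n+1$, $x_0=\frac13$ and
\[
A=\frac{(\frac13-x)_n(\frac13+x)_n(\frac13)_n^4}{(1+x)_n(1-x)_n\,n!^4},\qquad g=\frac{\G(1+x)\G(\frac13+x)^3}{\G(x)\G(\frac23+x)^3}.
\]
By \cite[Theorem 3.5.1]{AAR},
\begin{equation}\label{eq:dougall}
\sum_n(6n+1)A(n,\tfrac13+k)=\frac{(\frac43)_k(\frac23)_k^3}{(\frac13)_k\,k!^3}.
\end{equation}
To obtain \eqref{eq:WZ}, let $\tilde A$ be $A$ with $\alpha_1$ lowered and $\beta_1$ raised by $1$, and put $u=n+\frac16$. The quotients $PA(n,x)/\tilde A$ and $PA(n,x+1)/\tilde A$ are independent odd cubics in $u$. The polynomial $\tilde\nabla1$ is odd and nonzero, and its $u^5$ coefficient vanishes. So it is a combination of the two cubics. This is a WZ equation, and summing it with the help of \eqref{eq:dougall} identifies its multiplier as $\rho$.

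The same argument applies to the term $A^\flat$ of \S\ref{s:app}. There Dougall's formula reads
\[
\sum_n(3n+1)A^\flat(n,\tfrac23+k)=\frac{(\frac53)_k(\frac13)_k(\frac43)_k^2}{(\frac23)_k(2)_k\,k!^2},
\]
which is a rational function of $k$ times $g^*(\frac23+k)/g^*(\frac23)$.

\subsection{Two more formulae with argument $1$}
Here $P=1$. For $\gamma_1+\gamma_2+\gamma_3=1$ take $x_0=\gamma_1$ and
\[
A=\frac{(\gamma_1-x)_n(\gamma_2+x)_n(\gamma_3)_n}{n!^3},\qquad g=\frac{\G(\gamma_2+x)^2}{\G(1-\gamma_1+x)^2}.
\]
The Pfaff--Saalsch\"utz theorem \cite[Theorem 2.2.6]{AAR} and its certificate are
\begin{equation}\label{eq:saal}
\sum_nA(n,x_0+k)=\frac{(1-\gamma_3)_k^2}{k!^2},\qquad G=\frac{(v-u)n^3}{u^2v(n+u)}A(n,x),
\end{equation}
where $u=\gamma_1-1-x$ and $v=\gamma_2+x$.

For $\gamma_1+\gamma_2=1$ take $x_0=\gamma_1/2$ and
\[
A=\frac{(\gamma_1-2x)_n(\gamma_2+2x)_n(\frac12)_n}{n!^3},\qquad g=\frac{\G(\frac{\gamma_2}2+x)^2}{\G(1-\frac{\gamma_1}2+x)^2}.
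\]
Whipple's theorem \cite[Theorem 3.5.5]{AAR} and its certificate are, with $v=\gamma_2+2x$,
\begin{equation}\label{eq:whipple}
\sum_nA(n,x_0+k)=\frac{(\frac12)_k^2}{k!^2},\qquad G=\frac{2(2v+1)n^3A(n,x+\frac12)}{(v+1)^2(n-v-1)(n+v)}.
\end{equation}

\subsection{Gosper's formula with argument $\frac14$}
Take $P=1$, $x_0=\frac34$ and
\[
A=\frac{(\frac34-x)_n(\frac12)_n}{4^n(1+2x)_n\,n!},\qquad g=\frac{\G(1+2x)}{4^x\,\G(\frac34+x)^2}.
\]
The formula (see \cite{GS}) and its certificate are
\begin{equation}\label{eq:gosper}
\sum_nA(n,\tfrac34+k)=\frac{(\frac52)_{2k}}{4^k(\frac32)_k^2},\qquad
G=-\frac{n(2n+1)(n+2x+2)}{6(x+\frac14)(x+\frac34)^2}A(n,x+1).
\end{equation}

\end{document}
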